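\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hp}[thm]{Hypotheses}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\ddm}[1]{\frac{\delta^2 #1}{\delta m^2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Master Equation with common noise and reflection]{The Master Equation with Common Noise in a Bounded Domain with Neumann conditions}
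\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness of a classical solution, on an arbitrary time interval, for the second-order Master Equation of monotone Mean Field Games with reflection at the boundary of a bounded domain. The common noise may depend on the state, may be large, and may act across the boundary. The reflection may be oblique. The costs need not satisfy any compatibility condition at the boundary, and the final cost is only Lipschitz continuous in space. The proof rests on a gradient estimate, up to the boundary, for backward stochastic parabolic equations.
\end{abstract}

\section{Introduction}

Mean Field Games theory, founded by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describes Nash equilibria among a continuum of small players. Here the players are kept in a bounded domain $\Omega$ by reflection, and all of them are exposed to a common source of randomness. The state of a player who chooses the drift $b$ follows
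\[
dX_t=b_t\,dt+\sqrt{2a(X_t)}\,dB_t+\sigma_0(X_t)\,dW_t-\gamma(X_t)\,dk_t .
\]
The Brownian motion $B$ is private and $W$ is common. The field $\gamma$ points out of $\Omega$, and $k$ increases only when $X\in\partial\Omega$. With $A:=a+\frac12\sigma_0\sigma_0^T$, an equilibrium is formally a solution of
\begin{equation}\label{mfg}
\begin{cases}
-du=\big[\tr(AD^2u)+\sum_l\sigma_0^l\cdot Dw^l-H(x,Du)+F(x,m_t)\big]dt-w\cdot dW,\\
dm=\big[\sum_{i,j}\partial^2_{ij}(A_{ij}m)+\mathrm{div}(mH_p(x,Du))\big]dt-\mathrm{div}(m\sigma_0\,dW),\\
m_{t_0}=m_0,\qquad u_T=G(\cdot,m_T),\qquad \gamma\cdot Du_{|\partial\Omega}=0,
\end{cases}
\end{equation}
where $\sigma_0^l$ are the columns of $\sigma_0$ and the second equation is tested against functions with $\gamma\cdot D\phi_{|\partial\Omega}=0$.

The \emph{Master Equation} of Lions \cite{Lions} is the equation for the function
\begin{equation}\label{defU}
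U(t_0,x,m_0):=u_{t_0}(x).
\end{equation}
In our setting it reads
\begin{equation}\label{master}
\begin{cases}
-\partial_tU-\mathcal LU+H(x,D_xU)+\displaystyle\int_\Omega D_mU(t,x,m,y)\cdot H_p(y,D_xU(t,y,m))\,dm(y)=F(x,m),\\
U(T,x,m)=G(x,m),\\
\gamma(x)\cdot D_xU(t,x,m)=0\quad\text{for }t<T,\ x\in\partial\Omega,\\
\gamma(y)\cdot D_mU(t,x,m,y)=0\quad\text{for }t<T,\ y\in\partial\Omega,
\end{cases}
\end{equation}
where, with $\Sigma(x,y):=\sigma_0(x)\sigma_0(y)^T$,
\begin{align*}
\mathcal LU:={}&\tr(A(x)D^2_xU)+\int_\Omega\tr(A(y)D_yD_mU)\,dm(y)\\
&+\int_\Omega\Sigma(x,y):D_xD_mU\,dm(y)+\frac12\int_\Omega\int_\Omega\Sigma(y,z):D^2_{mm}U\,dm(y)\,dm(z).
\end{align*}
The equation is said to be of first order if $\sigma_0\equiv0$, and of second order otherwise.

On the torus and in the whole space, classical solutions were constructed by Chassagneux, Crisan and Delarue \cite{CCD} and, with common noise, by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} and Carmona and Delarue \cite{CD}. Later extensions include \cite{GMMZ,JM,MZZ}.

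The work closest to ours is that of Ricciardi \cite{R1}, who identified the boundary condition for $D_mU$ and solved \eqref{master} for $\sigma_0\equiv0$ and $\gamma=a\nu$, where $\nu$ is the outward normal. In that theorem $G$ is of class $\C^{2+\alpha}$, and $G$, $\dm F$ and $\dm G$ are required to satisfy Neumann conditions. It is applied to the convergence problem in \cite{R2}. Absorbing boundaries are treated in \cite{DGR,GS} and invariant domains in \cite{Zi}, again without common noise. To our knowledge, the second-order equation with a reflecting boundary has not been solved before.

The obstacle is easy to describe. In \cite{CDLL} the common noise is removed by a random translation of the space variable. In a domain, this translation produces a boundary which moves like a Brownian path, and Schauder theory is lost. Less is known about the first equation of \eqref{mfg} than about its deterministic counterpart. Bayraktar and Qiu \cite{BQ} obtain Sobolev solutions on an interval, and their verification theorem assumes that $\sigma_0$ vanishes at the endpoints. Buckdahn, Li and Li \cite{BLL} work with viscosity solutions. Spatial Schauder estimates for backward stochastic equations are proved in \cite{LTY}, but we know of no such estimates at a reflecting boundary.

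We prove that \eqref{master} is well-posed in the classical sense for every Lipschitz $\sigma_0$ and every oblique $\gamma$ of class $\C^{1+\alpha}$ (Theorem \ref{main}). We do not assume that $\sigma_0$ is small or tangent to $\partial\Omega$. The result is also new for $\sigma_0\equiv0$, since it removes the three compatibility conditions of \cite{R1} and lowers the regularity of the data.

The proof has two main ingredients. The first is a $\C^{1+\beta}$ estimate up to the boundary for the linear backward equation with random data (Proposition \ref{key}). It controls every derivative of $U$ which is of order at most one in each variable, and these are the only derivatives in the last two terms of $\mathcal L$. The second is a comparison between a player driven by $W$ and a player driven by an independent copy of $W$. The error involves only those mixed derivatives, so that \emph{deterministic} Schauder estimates yield $D_x^2U$ and $D_yD_mU$.

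Several tools are borrowed. The monotonicity argument is that of \cite{LL}, and the use of linearized systems follows \cite{CDLL,R1}. Drifts are handled by Girsanov's theorem, as in Carmona and Lacker \cite{CL}, and short time intervals are pasted as in Delarue \cite{De}. The test function in Lemma \ref{sde} is due to Lions and Sznitman \cite{LS}. The half-space formula in Proposition \ref{key} is a variant of the Bismut formula of Deuschel and Zambotti \cite{DZ}, and it is transferred to $\Omega$ by freezing coefficients on dyadic scales, in the manner of Campanato.

Section 2 contains the assumptions and the main theorem. Section 3 develops the linear theory. In Section 4 we solve \eqref{mfg} and construct $U$. Section 5 estimates the derivatives of $U$ in the measure, and Section 6 completes the proof.

\section{Notation, Assumptions and Main Result}

Let $T>0$ and $\alpha\in(0,1)$. The set $\Omega\subset\R^d$ is the closure of a bounded domain with boundary of class $\C^{2+\alpha}$. We put
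\[
\beta:=\min\{\alpha,1/5\}.
\]
We write $\|\cdot\|_0$ for the supremum norm, $\|\cdot\|_1$ for the norm of $\Lip=W^{1,\infty}(\Omega)$, and $\|\cdot\|_\theta$ for the norm of $\C^\theta(\Omega)$ if $\theta$ is not an integer. For $\theta>1$, the space $\C^{\theta,N}$ consists of the $\phi\in\C^\theta(\Omega)$ with $\gamma\cdot D\phi=0$ on $\partial\Omega$.

For a signed measure $\mu$, we denote by $|\mu|_0$, $|\mu|_1$ and $|\mu|_{1+\beta}$ its norms in the duals of $\C(\Omega)$, $\Lip$ and $\C^{1+\beta,N}$. Thus $|\mu|_0$ is the total variation. The set of probability measures on $\Omega$ is $\PP$, and $\mathcal M_0$ is the space of signed measures of mass zero. On $\PP$, the distance $|m-m'|_1$ is equivalent to the Wasserstein distance $\mathbf d_1$. Continuity and measurability on $\PP$ refer to this distance. For random functions and measures we set
\[
\|\phi\|_{\theta;p}:=\big\|\,\|\phi\|_\theta\big\|_{L^p},\qquad |\mu|_{\theta;p}:=\big\|\,|\mu|_\theta\big\|_{L^p}.
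\]

As usual, $\dm U(m,y)$ is the continuous function, if it exists, such that $\la\dm U(m,\cdot),m\ra=0$ and
\[
U(m')-U(m)=\int_0^1\Big\la\dm U(m+s(m'-m),\cdot),m'-m\Big\ra ds .
\]
Iterating gives $\ddm U(m,y,z)$. We put $D_mU:=D_y\dm U$ and $D^2_{mm}U:=D_yD_z\ddm U$. In \eqref{master}, $(D_xD_mU)_{ij}=\partial_{x_i}\partial_{y_j}\dm U$ and $M:M'=\sum_{i,j} M_{ij}M'_{ij}$.

We also use calculus in total variation. Let $\mathcal K$ be a convex subset of a Banach space. A map $\Phi$ from $\mathcal K$ to a Banach space is \emph{of class $\C^{n,1}$} if it has Fr\'echet derivatives $\partial\Phi,\dots,\partial^n\Phi$ relative to $\mathcal K$, acting on the span of $\mathcal K-\mathcal K$, and if $\Phi,\dots,\partial^n\Phi$ are bounded and Lipschitz. For $\mathcal K=\PP$ the norm is always $|\cdot|_0$. This class is stable under composition. Since Taylor remainders are uniform, a measurable $\C^{n,1}$ map also induces a $\C^{n,1}$ map on bounded random variables.

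\begin{lem}\label{contr}
Let $\Z$ be a Banach space and $n\in\{1,2\}$. Suppose that $\Gamma:\Z\times\PP\to\Z$ is of class $\C^{n,1}$ on bounded sets and $\frac12$-Lipschitz in its first variable. Then the fixed point $z(m)$ of $\Gamma(\cdot,m)$ is of class $\C^{n,1}$.
\end{lem}
\begin{proof}
The map $z$ is bounded and Lipschitz. Taylor's formula for $\Gamma$ then gives $\partial z=(I-\partial_z\Gamma)^{-1}\partial_m\Gamma$, evaluated at $(z(m),m)$. The right-hand side is Lipschitz, and of class $\C^{1,1}$ if $n=2$.
\end{proof}

\begin{hp}\label{hyp}
Let $n=1$ if $\sigma_0\equiv0$, and $n=2$ otherwise.
\begin{itemize}
\item[(i)] The matrix $a$ is symmetric, uniformly positive definite and Lipschitz. The map $\sigma_0:\Omega\to\R^{d\times d_0}$ is Lipschitz. The field $\gamma\in\C^{1+\alpha}(\partial\Omega;\R^d)$ satisfies $\gamma\cdot\nu>0$.
\item[(ii)] $H\in\C^4(\Omega\times\R^d)$, $H_p$ is bounded and $0\le H_{pp}\le CI$.
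\item[(iii)] $\la F(\cdot,m)-F(\cdot,m'),m-m'\ra\ge0$ for all $m,m'\in\PP$, and likewise for $G$.
\item[(iv)] The maps $F:\PP\to\C(\Omega)$ and $G:\PP\to\Lip$ are of class $\C^{n,1}$, and $\sup_m\|F(\cdot,m)\|_\alpha<\infty$.
\item[(v)] For $1\le j\le n$, $m\in\PP$ and $\mu_1,\dots,\mu_j\in\mathcal M_0$,
\[
\|\partial^jF(m)[\mu_1,\dots,\mu_j]\|_0+\|\partial^jG(m)[\mu_1,\dots,\mu_j]\|_1\le C\prod_{i=1}^j|\mu_i|_1 .
\]
\end{itemize}
\end{hp}

Condition (v) amounts to bounds on $D_mF$, $D_mG$, $D_xD_mG$ and, if $n=2$, on $D^2_{mm}F$, $D^2_{mm}G$, $D_xD^2_{mm}G$. For $\sigma_0\equiv0$ and $\gamma=a\nu$, Hypotheses \ref{hyp} follow from assumptions (i)--(v) of \cite{R1}. The compatibility assumption (vi) of that paper is not needed. For instance, $F=G=\int_\Omega e^{-|x-y|^2}dm(y)$ is admissible here but not there.

\begin{defn}\label{classical}
A \emph{classical solution} of \eqref{master} is a continuous function $U$ on $[0,T]\times\Omega\times\PP$, with $D_xU$ bounded, which satisfies \eqref{master} pointwise and has the following regularity. For $t<T$, the derivatives
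\[
\partial_tU,\quad D_xU,\quad D_x^2U,\quad \dm U,\quad D_x\dm U,\quad D_mU,\quad D_xD_mU,\quad D_yD_mU
\]
exist and are jointly continuous, up to $\partial\Omega$. If $\sigma_0\not\equiv0$, the same holds for $\ddm U$, $D_y\ddm U$ and $D^2_{mm}U$.
\end{defn}

\begin{thm}\label{main}
Under Hypotheses \ref{hyp}, the Master Equation \eqref{master} has exactly one classical solution. It is given by \eqref{defU}, where $(u,m)$ is the unique solution of \eqref{mfg} in the sense of Definition \ref{mild}. For all $t\in[0,T]$ and $m,m'\in\PP$,
\[
\|U(t,\cdot,m)\|_1\le C,\qquad \|U(t,\cdot,m)-U(t,\cdot,m')\|_1\le C\,\mathbf d_1(m,m').
\]
Moreover, for every $T'<T$,
\begin{equation}\label{second}
\sup_{t\le T',\,x\in\Omega,\,m\in\PP}\Big(\|U(t,\cdot,m)\|_{2+\beta/2}+\Big\|\dm U(t,x,m,\cdot)\Big\|_{2+\beta/2}\Big)<\infty .
\end{equation}
\end{thm}

The restriction $T'<T$ cannot be dropped, because $G$ need not be differentiable or satisfy the boundary condition. Under its stronger assumptions, \cite{R1} gives second-order bounds up to $t=T$ for $\sigma_0\equiv0$; we do not reprove those.

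\section{Preliminary estimates and the stochastic Mean Field Games system}

We work on the canonical space of two independent Brownian motions $B$ and $W$, of dimensions $d$ and $d_0$. Their joint filtration is $(\F_t)$, and that of $W$ is $(\F^0_t)$. With $\sigma:=\sqrt{2a}$, we denote by $X^{s,x}$ the reflected process without drift,
\begin{equation}\label{X}
dX_t=\sigma(X_t)\,dB_t+\sigma_0(X_t)\,dW_t-\gamma(X_t)\,dk_t,\qquad X_s=x,\quad k_s=0.
\end{equation}

\begin{lem}\label{sde}
Equation \eqref{X} has a unique strong solution. For $q<\infty$ and $h=t-s>0$,
\begin{equation}\label{moments}
\Big\|\sup_{[s,T]}|X^{s,x}-X^{s,x'}|\Big\|_{L^q}\le C|x-x'|,\qquad \Big\|\sup_{[s,t]}|X^{s,x}-x|+k_t\Big\|_{L^q}\le C\sqrt h .
\end{equation}
There is a random variable $\eps$ with $\|\eps\|_{L^q}\le Ch^{(1+\beta)/2}$ such that, for all $f\in\C^{1+\beta,N}$ simultaneously,
\begin{equation}\label{expand}
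\big|f(X^{s,x}_t)-f(x)-Df(x)\cdot\big(\sigma(x)(B_t-B_s)+\sigma_0(x)(W_t-W_s)\big)\big|\le\eps\|f\|_{1+\beta}.
\end{equation}
\end{lem}
\begin{proof}
Weak solutions exist by \cite{SV}, which requires a $\C^2$ domain, a continuous nondegenerate diffusion matrix and a Lipschitz oblique field. By the Yamada--Watanabe theorem, strong well-posedness will follow from the first estimate in \eqref{moments}.

On $\partial\Omega$, the symmetric matrix
\[
Q_0:=\frac{\nu\otimes\nu}{\gamma\cdot\nu}+I-\frac{\gamma\otimes\gamma}{|\gamma|^2}
\]
is positive definite, of class $\C^{1+\alpha}$, and satisfies $Q_0\gamma=\nu$. Approximate $Q_0$ in $\C^{1+\alpha/2}$ by $\C^{2+\alpha}$ data, and solve the corresponding Dirichlet problems $\tr(AD^2Q^j)=0$ entrywise. By \cite[Theorems 6.14 and 8.33]{GT} and the maximum principle, $Q^j\in\C^{2+\alpha}(\Omega)$ converges in $\C^1(\Omega)$ to a uniformly positive definite extension $Q$ of $Q_0$. Passing to the limit in It\^o's formula gives $dQ(X)=DQ(X)\,dX$ for every solution of \eqref{X}.

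Choose $\varphi\in\C^2(\Omega)$ with $\gamma\cdot D\varphi\ge1$ on $\partial\Omega$. For two solutions $X,X'$, set $\Delta=X-X'$ and
\[
\psi:=e^{\lambda(\varphi(X)+\varphi(X'))}\,Q(X)\Delta\cdot\Delta .
\]
If $X\in\partial\Omega$, then $Q(X)\gamma(X)\cdot\Delta=\nu(X)\cdot\Delta\ge-C|\Delta|^2$. If $X'\in\partial\Omega$, then $Q(X)\gamma(X')\cdot\Delta\le C|\Delta|^2$. Hence, for $\lambda$ large, both local time terms in $d\psi$ are nonpositive. It follows that $d\psi\le C\psi\,dt+dM$, where $M$ is a martingale with $d\la M\ra\le C\psi^2dt$. The Burkholder--Davis--Gundy and Gronwall inequalities give the first estimate.

Replacing $X'$ by the constant $x$, we find $d\psi\le C\,dt+dM$ with $d\la M\ra\le C\psi\,dt$. This bounds $\sup|X-x|$, and It\^o's formula for $\varphi(X)$ then bounds $k_t$.

Finally, \eqref{expand} follows from Taylor's formula, \eqref{moments} and the identity
\[
Df(x)\cdot\int_s^t\gamma(X_r)\,dk_r=\int_s^t(Df(x)-Df(X_r))\cdot\gamma(X_r)\,dk_r .\qedhere
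\]
\end{proof}

We take jointly measurable versions of $X^{s,x}$. Let $P_t\phi(x):=\E\phi(X^{0,x}_t)$ for deterministic $\phi$. This is the analytic semigroup generated by $\tr(AD^2)$ with the boundary condition $\gamma\cdot D\phi=0$. By \cite[Sections 2.2 and 3.1]{Lu}, it is bounded on $\C^{1+\beta,N}$ uniformly for $t\le T$. For $0<t\le T$ it maps $\C(\Omega)$ into $\C^{2+\beta/2,N}$, with
\begin{equation}\label{schauder}
\|P_t\phi\|_{2+\beta/2}\le Ct^{-1-\beta/4}\|\phi\|_0,\qquad \|P_t\phi\|_{2+\beta/2}\le Ct^{-1+\beta/4}\|\phi\|_\beta .
\end{equation}

A \emph{random function at time $t$} is an $\F^0_t$-measurable random element $\phi$ of $\C(\Omega)$. For $s\le t$ we define
\[
S_{s,t}\phi(x):=\E[\phi(X_t^{s,x})\,|\,\F^0_s].
\]
The conditional expectation is computed by freezing $W$ on $[0,s]$ and integrating over $B$ and the later increments of $W$. By the Markov property, $S_{r,s}S_{s,t}=S_{r,t}$, and $(S_{r,t}\phi)(X_r^{s,x})$ is an $(\F_r)$-martingale on $[s,t]$. The operators $S_{s,t}$ solve the first equation of \eqref{mfg} with $H=F=0$.

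\begin{prop}\label{key}
Let $p\in[4/3,\infty]$, $\kappa\in\{0,1\}$, $\theta\in\{1,1+\beta\}$ and $s<t$. If $\phi$ is a random function at time $t$ with $\|\phi\|_{\kappa;p}<\infty$, then $S_{s,t}\phi\in\C^{1+\beta,N}$ almost surely, and
\begin{equation}\label{smooth}
\|S_{s,t}\phi\|_{\theta;p}\le C(t-s)^{-(\theta-\kappa)/2}\|\phi\|_{\kappa;p}.
\end{equation}
\end{prop}
\begin{proof}
By freezing the past and using Jensen's inequality, an estimate for $s=0$ and $p=4/3$ implies the same estimate for all $s$ and all $p\ge4/3$. So we fix $p=4/3$. The case $\kappa=\theta=1$ follows from \eqref{moments} and H\"older's inequality.

\emph{Step 1: The half-space.} Let $Z=\bar\sigma B+\bar\sigma_0W$, with constant matrices and $\bar\sigma$ invertible. Let
\[
\bar X^\xi_t=\xi+Z_t+e_d\sup_{r\le t}(\xi^d+Z^d_r)^-
\]
be its normal reflection in $\R^d_+=\{\xi^d\ge0\}$, and let $\bar S$ be the corresponding operators. Fix $\xi_0\in\R^d_+$ and a random function $\Phi$ on $\R^d_+$. Put $f=\bar S_{0,t}\Phi$ and $M=\|\Phi(\bar X_t^{\xi_0})\|_{L^{5/4}}$. We claim that there is $g\in\R^d$, with $g^d=0$ if $\xi_0^d=0$, such that
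\begin{equation}\label{model}
|g|\le CMt^{-1/2},\qquad |f(\xi_0+\eta)-f(\xi_0)-g\cdot\eta|\le CM\big(|\eta|/\sqrt t\big)^{1+\beta}
\end{equation}
whenever $|\eta|\le\sqrt t$ and $\xi_0+\eta\in\R^d_+$.

Write $\eta=\eta'+\eta^de_d$. Start a second reflected process at $\xi_0+\eta$, driven by $Z_r-\int_0^rc_{r'}dr'$, where
\[
c_r=t^{-1}(\eta'+\eta^de_d\mathbf 1_{r<\tau})
\]
and $\tau$ is the first time at which its last coordinate equals that of $\bar X^{\xi_0}$. Before $\tau$ the higher process is not reflected, so the gap between the last coordinates is at most $|\eta^d|(1-r/t)$. Hence $\tau\le t$, and the two processes coincide at time $t$.

Let $\tau(l)$ be the first zero of $l+Z^d$. Up to time $\tau$, the two last coordinates without their reflection terms lie between $\xi_0^d+Z^d$ and $\xi_0^d+\eta^d+Z^d$. If $\eta^d\ne0$, the processes cannot meet before time $t$ unless the lower one has reached $0$, and they have met when the higher one reaches $0$. Thus $\tau$ lies between $\tau_0:=t\wedge\tau(\xi_0^d)$ and $t\wedge\tau(\xi_0^d+\eta^d)$. The strong Markov property and the bound $\mathbb P(\tau(l)>r)\le Cl/\sqrt r$ give $\E|\tau-\tau_0|^{5/2}\le C|\eta|t^2$. Therefore
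\[
\|B_\tau-B_{\tau_0}\|_{L^5}\le C\sqrt t\,\big(|\eta|/\sqrt t\big)^{1/5}.
\]

Let $R$ be the stochastic exponential of $I=\int_0^t\bar\sigma^{-1}c_r\cdot dB_r$. The associated change of measure leaves $W$ a Brownian motion and does not alter its paths. Girsanov's theorem therefore gives $f(\xi_0+\eta)=\E[R\,\Phi(\bar X_t^{\xi_0})]$. Since $\|R-1-I\|_{L^5}\le C|\eta|^2/t$, we obtain \eqref{model} with
\[
g\cdot\eta:=t^{-1}\E\big[\Phi(\bar X_t^{\xi_0})\big(\bar\sigma^{-1}\eta'\cdot B_t+\eta^d\bar\sigma^{-1}e_d\cdot B_{\tau_0}\big)\big].
\]
If $\xi_0^d=0$, then $\tau_0=0$ and so $g^d=0$.

\emph{Step 2: Freezing the coefficients.} Fix $x_0\in\Omega$. There are a point $\xi_0\in\R^d_+$ and a $\C^2$ diffeomorphism $\Psi$ from $\mathcal B=\{\xi\in\R^d_+:|\xi-\xi_0|\le\delta\}$ onto a neighbourhood of $x_0$ in $\Omega$, such that $\Psi(\xi_0)=x_0$ and $\Psi(\xi)\in\partial\Omega$ exactly when $\xi^d=0$. The radius $\delta$, the size of the neighbourhood and the $\C^2$ bounds on $\Psi^{\pm1}$ can be taken independent of $x_0$. After a linear shear, we may also assume that the tangential part of $\tilde\gamma=-(D\Psi)^{-1}\gamma\circ\Psi$ is bounded by $C|\xi-\xi_0|$ on $\mathcal B\cap\{\xi^d=0\}$. Composing with the projection onto $\mathcal B$, we extend $\Psi$ to a Lipschitz map from $\R^d_+$ to $\Omega$.

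In Step 1 take $(\bar\sigma,\bar\sigma_0)=D\Psi(\xi_0)^{-1}(\sigma,\sigma_0)(x_0)$. Then
\begin{equation}\label{freeze}
\|X_h^{0,\Psi(\xi)}-\Psi(\bar X_h^\xi)\|_{L^4}\le C\sqrt h\,(|\xi-\xi_0|+\sqrt h)\qquad\text{for }\xi\in\R^d_+,\ h\le T.
\end{equation}
If $|\xi-\xi_0|\ge\delta/2$, this holds because both processes are within $C\sqrt h$ of $\Psi(\xi)$ in $L^4$. Otherwise, by \eqref{moments}, $X$ leaves $\Psi(\mathcal B)$ before time $h$ with probability at most $Ch^4$. Until it leaves, $Y=\Psi^{-1}(X)$ is the normal reflection of $\xi+Z+\mathcal R$, where $\mathcal R$ is the sum of three terms:
\begin{itemize}
\item the time integral of a bounded drift;
\item a stochastic integral whose integrand is bounded by $C|Y-\xi_0|$;
\item the integral of the tangential part of $\tilde\gamma(Y)$ against $dk$.
\end{itemize}
By \eqref{moments}, $\|\sup|\mathcal R|\|_{L^4}$ is bounded by the right-hand side of \eqref{freeze}. Normal reflection in $\R^d_+$ is a Lipschitz map for the uniform norm on paths, and \eqref{freeze} follows.

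\emph{Step 3: Summation over scales.} Suppose $\Lambda:=\|\phi\|_{1;p}<\infty$. Set $u_s=S_{s,t}\phi$ and $\tilde u_s=u_s\circ\Psi$, so that $\|u_s\|_{1;p}\le C\Lambda$. Let $t_j=4^{-j}t$ and $r_j=\sqrt{t_j}$, and define
\[
E_j:=\tilde u_{t_{j+1}}-\bar S_{t_{j+1},t_j}\tilde u_{t_j},\qquad f_j:=\bar S_{0,t_{j+1}}E_j,\qquad f_*:=\bar S_{0,t}(\phi\circ\Psi).
\]
By \eqref{freeze} and the conditional H\"older inequality,
\[
|E_j(\xi)|\le\Lambda_j\,r_j(|\xi-\xi_0|+r_j),\qquad\text{with }\|\Lambda_j\|_{L^p}\le C\Lambda.
\]
Again by \eqref{freeze}, $\bar S_{0,t_j}\tilde u_{t_j}\to\tilde u_0$ pointwise. Hence $\tilde u_0=f_*+\sum_{j\ge0}f_j$.

Since $p>5/4$, H\"older's inequality gives
\[
\|E_j(\bar X^{\xi_0}_{t_{j+1}})\|_{L^{5/4}}\le C\Lambda r_j^2,\qquad |f_j(\xi)|\le C\Lambda r_j(|\xi-\xi_0|+r_j).
\]
Step 1 provides vectors $g_j$ with $|g_j|\le C\Lambda r_j$ and
\[
|f_j(\xi_0+\eta)-f_j(\xi_0)-g_j\cdot\eta|\le C\Lambda r_j^{1-\beta}|\eta|^{1+\beta}.
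\]
For $|\eta|\le r_{j+1}$ this is \eqref{model}. For larger $\eta$, each term on the left is at most $C\Lambda r_j|\eta|$, so the bound still holds.

Step 1 also applies to $f_*$, with $M\le\|\phi\|_{0;p}$. Subtracting $\phi(x_0)$ from $\phi$ changes $f_*$ by a constant, so we may alternatively use $M\le C\Lambda\sqrt t$. Summing over $j$, we find that $u_0$ is differentiable at $x_0$, with $\gamma\cdot Du_0(x_0)=0$ if $x_0\in\partial\Omega$, and that
\begin{gather}
|Du_0(x_0)|\le Ct^{-1/2}\|\phi\|_{0;p}+Ct^{1/2}\|\phi\|_{1;p},\label{absorb}\\
|u_0(x)-u_0(x_0)-Du_0(x_0)\cdot(x-x_0)|\le C\Lambda t^{-\beta/2}|x-x_0|^{1+\beta}.\notag
\end{gather}
For $|x-x_0|\ge c\sqrt t$, the last inequality comes directly from $\|u_0\|_1\le C\Lambda$. As $x_0$ is arbitrary, $u_0\in\C^{1+\beta,N}$ and \eqref{smooth} holds for $\kappa=1$.

\emph{Step 4: The case $\kappa=0$.} Keep $\phi$ as in Step 3 and put $y(s)=\|u_s\|_{1;p}$, which is bounded. Applying \eqref{absorb} on the interval $[s,\frac{s+t}2]$ gives
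\[
y(s)\le C(t-s)^{-1/2}\|\phi\|_{0;p}+C(t-s)^{1/2}\,y\big(\tfrac{s+t}2\big).
\]
Multiply by $(t-s)^{1/2}$ and take the supremum over $t-s\le h_0$. If $h_0$ is small, the last term is absorbed. This proves \eqref{smooth} for $(\kappa,\theta)=(0,1)$ and $t-s\le h_0$, and the case $\kappa=\theta=1$ extends it to all $s$. Lipschitz approximation removes the assumption $\Lambda<\infty$. The case $(0,1+\beta)$ follows by composition.
\end{proof}

We shall use the following form of Gronwall's lemma \cite[Lemma 7.1.1]{He}, and its time reversal. If $y,g\ge0$ are integrable and $y(s)\le g(s)+C\int_t^s(s-r)^{-1/2}y(r)\,dr$, then $y(s)\le g(s)+C'\int_t^s(s-r)^{-1/2}g(r)\,dr$. Together with \eqref{smooth}, it gives the next result.

\begin{cor}\label{backward}
Let $p\ge4/3$ and let $c$ be a bounded adapted vector field. If $\sup_s\|v_s\|_{1;p}<\infty$ and $v_s=S_{s,T}\phi+\int_s^TS_{s,r}(f_r+c_r\cdot Dv_r)\,dr$, then
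\[
\|v_s\|_{1;p}\le C\|\phi\|_{1;p}+C\int_s^T(r-s)^{-1/2}\|f_r\|_{0;p}\,dr .
\]
\end{cor}

We turn to the Fokker--Planck equation. In a problem starting at time $t_0$, all random functions and measures are adapted to the increments of $W$ after $t_0$. Let $\Z$ be the Banach space of bounded progressively measurable vector fields $b_s(x)$, continuous in $x$, with norm $\|b\|=\operatorname{ess\,sup}_{s,\omega}\|b_s\|_0$. For $b\in\Z$ and $X=X^{t_0,x}$, let $R^{b,x}$ be the stochastic exponential of $\int_{t_0}^\cdot(\sigma^{-1}b_r)(X_r)\cdot dB_r$. Define $m_s=m_s[m_0,b]$ by
\[
\la\phi,m_s\ra:=\int_\Omega\E\big[R_s^{b,x}\phi(X_s^{t_0,x})\,\big|\,W\big]\,dm_0(x).
\]
Conditionally on $W$, the process $B$ is still a Brownian motion. So $m_s$ is an adapted probability measure, namely the conditional law of the reflected diffusion with drift $b$.

\begin{lem}\label{forward}
\begin{itemize}
\item[(i)] If $m=m[m_0,b]$ and $m'=m[m_0',b']$, then almost surely
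\[
|m_s-m'_s|_0\le|m_0-m_0'|_0+C\Big(\int_{t_0}^s\la|b_r-b_r'|^2,m_r\ra\,dr\Big)^{1/2}.
\]
\item[(ii)] The map $(m_0,b)\mapsto m[m_0,b]$ is of class $\C^{2,1}$ for the norm $\sup_s|m_s|_{0;\infty}$.
\item[(iii)] If $\phi$ is a random function at time $s$ with $\|\phi\|_{0;4/3}<\infty$, then
\begin{equation}\label{dual}
\E\la\phi,m_s\ra=\la S_{t_0,s}\phi,m_0\ra+\int_{t_0}^s\E\la b_r\cdot DS_{r,s}\phi,m_r\ra\,dr .
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
(i) For fixed $b'$, the map $m_0\mapsto m_s[m_0,b']$ is given by a Markov kernel, so it contracts total variation. Conditionally on $W$, consider the measures with densities $R_s^{b,x}$ and $R_s^{b',x}$, with $x$ distributed according to $m_0$. Their relative entropy is $\frac12\int_{t_0}^s\la|\sigma^{-1}(b_r-b_r')|^2,m_r\ra dr$. Pinsker's inequality gives the claim.

(ii) The map is linear in $m_0$. The ratio $R^{b+c,x}/R^{b,x}$ is the stochastic exponential of $\int\sigma^{-1}c\cdot d\tilde B$, where $\tilde B=B-\int\sigma^{-1}b\,dr$. Under the density $R^{b,x}$ and conditionally on $W$, the process $\tilde B$ is a Brownian motion. Expand the exponential in iterated integrals. The $j$-th term is a homogeneous polynomial of degree $j$ in $c$, with conditional $L^2$ norm at most $(C\|c\|)^j/\sqrt{j!}$. So the map is entire in $b$, with uniform bounds on each derivative.

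(iii) By \eqref{smooth} we may assume that $\phi$ is bounded, and by linearity that $m_0=\delta_x$. Put $u_r=S_{r,s}\phi$, and let $\zeta$ be the integrand of $dB$ in the representation of the bounded martingale $u_r(X_r)$. Then
\[
\E[R_s^{b,x}\phi(X_s)]=u_{t_0}(x)+\E\int_{t_0}^sR_r^{b,x}(\sigma^{-1}b_r)(X_r)\cdot\zeta_r\,dr .
\]
It remains to show that $\zeta_r=(\sigma^TDu_r)(X_r)$. Fix $r<s$ and apply \eqref{expand} with $f=u_{r+h}$. Since $B_{r+h}-B_r$ is independent of $(\F_r,W)$,
\begin{align*}
\E\Big[\int_r^{r+h}\zeta_{r'}dr'\,\Big|\,\F_r\Big]&=\E\big[u_{r+h}(X_{r+h})(B_{r+h}-B_r)\,\big|\,\F_r\big]\\
&=h\,(\sigma^TD\bar u_h)(X_r)+O(h^{1+\beta/2}),
\end{align*}
where $\bar u_h:=\E[u_{r+h}|\F^0_r]$. By \eqref{moments} and \eqref{smooth}, $\|\bar u_h-u_r\|_0=O(\sqrt h)$ and $\bar u_h$ is bounded in $\C^{1+\beta}$. Hence $D\bar u_h\to Du_r$ uniformly. Lebesgue's differentiation theorem identifies $\zeta$.
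\end{proof}

For a random measure $\rho$ at time $s$, $\kappa\in\{0,1\}$ and conjugate exponents $1<p,q<\infty$, the norm $|\rho|_{\kappa;q}$ is the supremum of $\E\la\phi,\rho\ra$ over random functions at time $s$ with $\|\phi\|_{\kappa;p}\le1$. Thus \eqref{dual}, \eqref{moments} and \eqref{smooth} imply
\begin{equation}\label{mtime}
|m_s-m_0|_{1;2}\le C(1+\|b\|)\sqrt{s-t_0}.
\end{equation}

\begin{defn}\label{mild}
A solution of \eqref{mfg} starting from $(t_0,m_0)$ is an adapted pair $(u,m)$ such that $Du\in\Z$, $m=m[m_0,-H_p(\cdot,Du)]$ and
\begin{equation}\label{hj}
u_s=S_{s,T}G(\cdot,m_T)+\int_s^TS_{s,r}\big(F(\cdot,m_r)-H(\cdot,Du_r)\big)dr,\qquad s\in[t_0,T].
\end{equation}
\end{defn}

Note that $u_{t_0}$ is deterministic. Corollary \ref{backward}, with $f=F-H(\cdot,0)$, and then \eqref{smooth} show that every solution satisfies $u_s\in\C^{1+\beta,N}$ for $s<T$, with
\begin{equation}\label{ubound}
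\|u_s\|_{1;\infty}\le C,\qquad\|u_s\|_{1+\beta;\infty}\le C(T-s)^{-\beta/2}.
\end{equation}

\section{Construction and Lipschitz continuity of $U$}

\begin{prop}\label{mono}
Let $(u,m)$ and $(u',m')$ solve \eqref{mfg}, starting from $(t_0,m_0)$ and $(t_0,m_0')$. Then
\[
\sup_s\|u_s-u_s'\|_{1;2}+\sup_s|m_s-m'_s|_{0;2}\le C|m_0-m_0'|_0,
\]
with $C$ independent of $t_0,m_0,m_0'$. In particular, solutions are unique.
\end{prop}
\begin{proof}
Put $\bar u=u-u'$, $b=-H_p(\cdot,Du)$ and $b'=-H_p(\cdot,Du')$. Let $\bar F_r=F(\cdot,m_r)-F(\cdot,m'_r)$ and $\bar G=G(\cdot,m_T)-G(\cdot,m'_T)$. Apply \eqref{dual} to each term of \eqref{hj} and use Fubini's theorem:
\[
\E\la\bar G,m_T\ra+\int_{t_0}^T\E\la\bar F_r,m_r\ra dr=\la\bar u_{t_0},m_0\ra+\int_{t_0}^T\E\la H(\cdot,Du_r)-H(\cdot,Du_r')+b_r\cdot D\bar u_r,m_r\ra dr .
\]
The same identity holds with $(m,m_0,b)$ replaced by $(m',m_0',b')$. Since $0\le H_{pp}\le CI$,
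\[
H(x,p')-H(x,p)-H_p(x,p)\cdot(p'-p)\ge c\,|H_p(x,p')-H_p(x,p)|^2 .
\]
Subtracting the two identities and using the monotonicity of $F$ and $G$, we get
\[
c\int_{t_0}^T\E\la|b_r-b_r'|^2,m_r\ra dr\le\la\bar u_{t_0},m_0-m_0'\ra .
\]
Let $D=\sup_s|m_s-m_s'|_{0;2}$. Lemma \ref{forward}(i) yields
\[
D^2\le C|m_0-m_0'|_0^2+C\|\bar u_{t_0}\|_0|m_0-m_0'|_0.
\]
Corollary \ref{backward} yields $\sup_s\|\bar u_s\|_{1;2}\le CD$. Young's inequality concludes the proof.
\end{proof}

\begin{prop}\label{exist}
System \eqref{mfg} has a solution for every $(t_0,m_0)$. The function $U$ defined by \eqref{defU} is measurable, and $u_s=U(s,\cdot,m_s)$ almost surely. The maps
\[
m_0\mapsto U(t_0,\cdot,m_0)\in\Lip,\qquad m_0\mapsto(m_s)_{t_0\le s\le T}
\]
are of class $\C^{n,1}$, uniformly in $t_0$, where the second takes values in the space normed by $\sup_s|m_s|_{0;\infty}$.
\end{prop}
\begin{proof}
Suppose that, for $t_0\in[t_1,T]$, solutions exist, depend measurably on $(t_0,m_0)$, and define a function $U(t_0,\cdot,\cdot)$ of class $\C^{n,1}$ uniformly in $t_0$. This is true for $t_1=T$, where $U=G$. By Proposition \ref{mono}, the Lipschitz constant $\Lambda$ of $U(t_1,\cdot,\cdot):\PP\to\Lip$ is bounded independently of $t_1$.

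Let $t_1-\delta\le t_0<t_1$. For $z\in\Z$ on $[t_0,t_1]$, put $m=m[m_0,-H_p(\cdot,z)]$ and
\[
\tilde u_s=S_{s,t_1}U(t_1,\cdot,m_{t_1})+\int_s^{t_1}S_{s,r}\big(F(\cdot,m_r)-H(\cdot,z_r)\big)dr,\qquad\Gamma(z,m_0):=D\tilde u .
\]
By \eqref{smooth} with $p=\infty$ and Lemma \ref{forward}(i), $\Gamma$ is Lipschitz in $z$ with constant $C(1+\Lambda)\sqrt\delta$. We choose $\delta$, independently of $t_1$, so that this constant is at most $\frac12$. By Lemma \ref{forward}(ii), both $\Gamma$ and $\tilde u_{t_0}\in\Lip$ are $\C^{n,1}$ functions of $(z,m_0)$ on bounded sets. By Lemma \ref{contr}, the fixed point and the corresponding $\tilde u_{t_0}$ are $\C^{n,1}$ functions of $m_0$. The Picard iterates are measurable in $(t_0,m_0)$, and so is their limit.

After time $t_1$, continue with the solution starting from $(t_1,m_{t_1})$. The Markov property shows that the result solves \eqref{mfg} on $[t_0,T]$. Hence the initial supposition holds for $t_1-\delta$, and we reach time $0$ in finitely many steps.

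If we freeze $W$ on $[t_0,s]$, a solution restricts to a solution starting from $(s,m_s)$. Uniqueness gives $u_s=U(s,\cdot,m_s)$. Consequently, the optimal drift is a fixed point of
\begin{equation}\label{closed}
b\mapsto\Big(-H_p\big(\cdot,D_xU(s,\cdot,m_s[m_0,b])\big)\Big)_{t_0\le s<T}.
\end{equation}
By Lemma \ref{forward}(i), this map is $\frac12$-Lipschitz for the equivalent norm $\operatorname{ess\,sup}e^{-\lambda s}\|b_s\|_0$, if $\lambda$ is large. Lemmas \ref{contr} and \ref{forward}(ii) then give the regularity of $m_0\mapsto(m_s)_s$.
\end{proof}

If $\sigma_0\equiv0$, all the iterates above are deterministic, and so is $(u,m)$.

\section{Linearized systems and regularity of $U$ with respect to the measure}

Differentiability in total variation gives no regularity of $\dm U$ in $y$. We obtain it by estimating the derivatives of $U$ in weaker norms.

Fix $t<T$ and $m\in\PP$. Let $(u_s,m_s)$ be the solution starting from $(t,m)$, and let $b=-H_p(\cdot,Du)$. Derivatives of $H$ are evaluated at $(\cdot,Du_r)$, and those of $F$ and $G$ at $m_r$ and $m_T$. For $\mu\in\mathcal M_0$, let $\rho_s$ be the derivative of $m_s$ with respect to $m$ in the direction $\mu$, and put $v_s:=\partial U(s,m_s)[\rho_s]$. By Proposition \ref{exist}, almost surely,
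\begin{equation}\label{tv}
|\rho_s|_0\le C|\mu|_0,\qquad\|v_s\|_1\le C|\rho_s|_0 .
\end{equation}
The same proposition allows us to differentiate \eqref{hj} and \eqref{dual}. We obtain the \emph{linearized system}
\begin{align}
v_s&=S_{s,T}\,\partial G[\rho_T]+\int_s^TS_{s,r}\big(\partial F[\rho_r]+b_r\cdot Dv_r\big)dr,\label{linv}\\
\E\la\phi,\rho_s\ra&=\la S_{t,s}\phi,\mu\ra+\int_t^s\E\big\la DS_{r,s}\phi,\;b_r\rho_r-H_{pp}Dv_r\,m_r\big\ra dr .\label{linrho}
\end{align}

\begin{prop}\label{first}
For $t<T$, $m\in\PP$ and $\mu\in\mathcal M_0$,
\begin{equation}\label{d1}
\|\partial U(t,m)[\mu]\|_1\le C|\mu|_1,\qquad\|\partial U(t,m)[\mu]\|_{1+\beta}\le C(T-t)^{-\beta}|\mu|_{1+\beta}.
\end{equation}
\end{prop}
\begin{proof}
Let $\kappa\in\{0,1\}$ and $\theta\in\{1,1+\beta\}$. In \eqref{linrho}, take the supremum over $\|\phi\|_{\kappa;4/3}\le1$. By \eqref{smooth} and \eqref{tv},
\[
|\rho_s|_{\kappa;4}\le C(s-t)^{-(\theta-\kappa)/2}|\mu|_\theta+C\int_t^s(s-r)^{-(1-\kappa)/2}|\rho_r|_{0;4}\,dr .
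\]
Apply Gronwall's lemma for $\kappa=0$, and insert the result in the inequality for $\kappa=1$. In both cases we find
\begin{equation}\label{rho}
|\rho_s|_{\kappa;4}\le C(s-t)^{-(\theta-\kappa)/2}|\mu|_\theta .
\end{equation}
For $\kappa=\theta=1$, this estimate, Corollary \ref{backward} and Hypothesis (v) give the first inequality in \eqref{d1}. In particular, $\|v_r\|_1\le C|\rho_r|_1$. Now \eqref{linv} and \eqref{smooth} give
\[
\|v_t\|_{1+\beta}\le C(T-t)^{-\beta/2}|\rho_T|_{1;2}+C\int_t^T(r-t)^{-(1+\beta)/2}|\rho_r|_{1;2}\,dr .
\]
The second inequality follows from \eqref{rho} with $\kappa=1$ and $\theta=1+\beta$, since $\beta<\frac12$.
\end{proof}

Arguing as for \eqref{mtime}, we also deduce from \eqref{linrho} and \eqref{tv} that
\begin{equation}\label{rhotime}
|\rho_s-\mu|_{1;2}\le C\sqrt{s-t}\,|\mu|_0 .
\end{equation}

\begin{prop}\label{secondvar}
If $n=2$, then for $t<T$, $m\in\PP$ and $\mu,\mu'\in\mathcal M_0$,
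\begin{equation}\label{d2}
\|\partial^2U(t,m)[\mu,\mu']\|_1\le C(T-t)^{-\beta}|\mu|_{1+\beta}|\mu'|_{1+\beta}.
\end{equation}
\end{prop}
\begin{proof}
Let $(v',\rho')$ correspond to $\mu'$. Let $\hat\rho_s$ be the second derivative of $m_s$ in the directions $\mu,\mu'$, and put
\[
\hat v_s:=\partial^2U(s,m_s)[\rho_s,\rho'_s]+\partial U(s,m_s)[\hat\rho_s].
\]
Then $\hat\rho_t=0$ and $\hat v_t=\partial^2U(t,m)[\mu,\mu']$. A second differentiation gives
\begin{align*}
\hat v_s={}&S_{s,T}\big(\partial G[\hat\rho_T]+\partial^2G[\rho_T,\rho_T']\big)\\
&+\int_s^TS_{s,r}\big(\partial F[\hat\rho_r]+\partial^2F[\rho_r,\rho_r']-H_{pp}Dv_r\cdot Dv'_r+b_r\cdot D\hat v_r\big)dr
\end{align*}
and $\E\la\phi,\hat\rho_s\ra=\int_t^s\E\la DS_{r,s}\phi,J_r\ra dr$, where
\[
J_r=b_r\hat\rho_r-H_{pp}Dv_r\,\rho_r'-H_{pp}Dv_r'\,\rho_r-\big(H_{ppp}[Dv_r,Dv_r']+H_{pp}D\hat v_r\big)m_r .
\]
By \eqref{d1}, we have $|J_r|_0\le C(|\hat\rho_r|_0+\Theta_r)$ with
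\[
\Theta_r:=\|\partial^2U(r,m_r)[\rho_r,\rho_r']\|_1+|\rho_r|_1|\rho'_r|_0+|\rho_r|_0|\rho'_r|_1 .
\]
Duality and Gronwall's lemma, used as in the previous proof, yield
\[
|\hat\rho_s|_{0;2}\le C\int_t^s(s-r)^{-1/2}\|\Theta_r\|_{L^2}dr,\qquad|\hat\rho_s|_{1;2}\le C\int_t^T\|\Theta_r\|_{L^2}dr .
\]
Set $\pi(r):=|\rho_r|_{1;4}|\rho_r'|_{1;4}$. Corollary \ref{backward} and Hypothesis (v) give
\begin{equation}\label{twopass}
\|\hat v_t\|_1\le C\int_t^T\|\Theta_r\|_{L^2}dr+C\pi(T)+C\int_t^T(r-t)^{-1/2}\pi(r)\,dr .
\end{equation}

We use \eqref{twopass} twice. First, Proposition \ref{exist} gives $\Theta_r\le C|\rho_r|_0|\rho_r'|_0$. By \eqref{tv} and \eqref{rho},
\[
\|\Theta_r\|_{L^2}\le C(r-t)^{-1/2}|\mu|_1|\mu'|_0,\qquad\pi(r)\le C|\mu|_1|\mu'|_0.
\]
Hence $\|\partial^2U(t,m)[\mu,\mu']\|_1\le C|\mu|_1|\mu'|_0$, for all $t$ and $m$.

This improves the bound on $\Theta_r$ to $C(|\rho_r|_1|\rho'_r|_0+|\rho_r|_0|\rho'_r|_1)$. Now \eqref{rho} with $\theta=1+\beta$ gives
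\[
\|\Theta_r\|_{L^2}\le C(r-t)^{-1/2-\beta}|\mu|_{1+\beta}|\mu'|_{1+\beta},\qquad\pi(r)\le C(r-t)^{-\beta}|\mu|_{1+\beta}|\mu'|_{1+\beta}.
\]
A second application of \eqref{twopass} proves \eqref{d2}.
\end{proof}

We define
\[
K(t,x,m,y):=\partial U(t,m)[\delta_y-m](x),\qquad K_2(t,x,m,y,z):=\partial^2U(t,m)[\delta_y-m,\delta_z-m](x),
\]
the second only when $n=2$.

\begin{cor}\label{kernels}
The function $U$ is continuous on $[0,T]\times\Omega\times\PP$, satisfies both boundary conditions in \eqref{master}, and $\dm U=K$. All the derivatives in Definition \ref{classical}, except possibly $\partial_tU$, $D_x^2U$ and $D_yD_mU$, exist and are continuous for $t<T$. For $t\le T'<T$, the functions $K(t,x,m,\cdot)$ are bounded in $\C^{1+\beta,N}$ and
\begin{equation}\label{lipU}
\|U(t,\cdot,m)-U(t,\cdot,m')\|_{1+\beta}\le C|m-m'|_1 .
\end{equation}
If $n=2$, then also
\begin{equation}\label{lipK}
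\|K(t,x,m,\cdot)-K(t,x',m',\cdot)\|_{1+\beta}\le C\big(|x-x'|+|m-m'|_1\big).
\end{equation}
Here $C$ depends on $T'$.
\end{cor}
\begin{proof}
By \eqref{ubound} and \eqref{d1}, $U$ is Lipschitz in $(x,m)$ and \eqref{lipU} holds. Since $U(t,\cdot,m)=S_{t,s}U(s,\cdot,m_s)+O(s-t)$, estimates \eqref{moments} and \eqref{mtime} show that $U$ is $\frac12$-H\"older in time.

By Proposition \ref{exist}, $K$ and $K_2$ are uniform limits of first and second difference quotients of $U$, so they are jointly continuous. Finitely supported measures are dense in $\mathcal M_0$ for $|\cdot|_1$. Thus \eqref{d1} and \eqref{d2} give $\partial U[\mu]=\la K,\mu\ra$ and $\partial^2U[\mu,\mu']=\la K_2,\mu\otimes\mu'\ra$. It follows that $\dm U=K$ and $\ddm U(y,z)=K_2(y,z)-K(z)$.

Next, suppose that $f\in\C(\Omega)$ satisfies $\la f,\mu\ra\le M|\mu|_{1+\beta}$ for all $\mu\in\mathcal M_0$. Then $f$ belongs to
\[
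\{c+\phi:\ c\in\R,\ \phi\in\C^{1+\beta,N},\ \|\phi\|_{1+\beta}\le M\}.
\]
Indeed, this set is convex and closed in $\C(\Omega)$. A measure separating $f$ from it would have mass zero and would violate the assumption.

By \eqref{d1} and \eqref{d2}, this observation applies to $K$ as a function of $y$, and to $K_2$ as a function of $y$ or of $z$. It gives bounds in $\C^{1+\beta,N}$, and in particular the boundary condition for $D_mU$. The condition for $D_xU$ was obtained with \eqref{ubound}. The observation also applies to the difference in \eqref{lipK}. The additive constant is then controlled by the normalization $\la K(t,x,m,\cdot),m\ra=0$.

The measures $(\delta_{y'}-\delta_y)/|y'-y|$ are bounded for $|\cdot|_{1+\beta}$. Inserting them in \eqref{d1} and \eqref{d2} and letting $y'\to y$, we see that $D_yK$ is bounded in $\C^{1+\beta}$ as a function of $x$, and $D_yK_2$ as a function of $z$. Finally, if a jointly continuous function is bounded in $\C^{1+\beta}$ in one variable, then its gradient in that variable is jointly continuous, by interpolation. We apply this to $U$, $K$, $K_2$, $D_yK$ and $D_yK_2$.
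\end{proof}

\section{Solvability of the second-order Master Equation}

We still have to construct $D_x^2U$, $D_yD_mU$ and $\partial_tU$. For $e\in\C(\Omega)$ we write $e\in\OO(h)$ if
\[
e=c+g+\eps,\qquad c\in\R,\quad\|g\|_\beta\le Ch,\quad\|\eps\|_0\le Ch^{1+\beta/2},
\]
with $C$ independent of $h$ and of the other parameters. For given $C$ and $h$, such functions form a closed convex set. So the property is preserved under expectations.

\begin{lem}\label{iterate}
Let $f:[t,t']\to\C(\Omega)$ be bounded, and suppose that $f(s)-P_hf(s+h)\in\OO(h)$ whenever $t\le s<s+h\le t'$. Then $f(t)\in\C^{2+\beta/2}$. Its norm is bounded in terms of $\sup\|f\|_0$, the constant in $\OO(h)$ and a lower bound for $t'-t$.
\end{lem}
\begin{proof}
With $h=(t'-t)/N$, iteration gives
\[
f(t)=P_{t'-t}f(t')+\sum_{j=0}^{N-1}P_{jh}(c_j+g_j+\eps_j).
\]
As $N\to\infty$, the function $g_0+\sum_jP_{jh}\eps_j$ tends to $0$ uniformly. By \eqref{schauder}, the remaining terms, apart from the constants, have total $\C^{2+\beta/2}$ norm at most $C+C\sum_{j=1}^{N-1}h(jh)^{-1+\beta/4}\le C'$. Since $f(t)$ is bounded, so is $\sum_jc_j$. We conclude by the Arzel\`a--Ascoli theorem.
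\end{proof}

The next lemma measures the effect of replacing $W$, in the dynamics of a single player, by an independent copy.

\begin{lem}\label{decouple}
Let $\phi=\phi_0+\psi$ be a random function which depends only on the increments of $W$ on $[t,t+h]$. Suppose that $\phi_0$ is deterministic, $\psi\in\C^{1+\beta,N}$ and $\|\psi\|_{1+\beta;2}\le C\sqrt h$. Then $S_{t,t+h}\phi-P_h\E\phi\in\OO(h)$.
\end{lem}
\begin{proof}
The function $\phi_0$ cancels. Apply \eqref{expand} to $\psi$ and to $\E\psi$. Since $\psi$ is independent of $B$, we obtain, uniformly in $x$,
\begin{align*}
S_{t,t+h}\psi(x)&=\E\psi(x)+\E\big[D\psi(x)\cdot\sigma_0(x)(W_{t+h}-W_t)\big]+O(h^{1+\beta/2}),\\
P_h\E\psi(x)&=\E\psi(x)+O(h^{1+\beta/2}).
\end{align*}
By the Cauchy--Schwarz inequality, the middle term in the first line has $\C^\beta$ norm at most $Ch$.
\end{proof}

\begin{prop}\label{pure}
Estimate \eqref{second} holds. The derivatives $D_x^2U$ and $D_yD_mU$ are jointly continuous for $t<T$.
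\end{prop}
\begin{proof}
Fix $T'<T''<T$, and let $t<t+h\le T''$. Constants may depend on $T''$. We keep the notation of Section 5.

\emph{Step 1: Regularity in $x$.} We have
\[
U(t,\cdot,m)=S_{t,t+h}U(t+h,\cdot,m_{t+h})+\int_t^{t+h}S_{t,r}f_r\,dr,\qquad f_r=F(\cdot,m_r)-H(\cdot,Du_r).
\]
By \eqref{ubound}, $f_r$ is bounded in $\C^\beta$. So $S_{t,r}f_r=\E f_r+O(h^{\beta/2})$, and the integral belongs to $\OO(h)$. By \eqref{lipU} and \eqref{mtime}, Lemma \ref{decouple} applies to the first term, with $\phi_0=U(t+h,\cdot,m)$. Therefore
\[
U(t,\cdot,m)-P_h\,\E U(t+h,\cdot,m_{t+h})\in\OO(h),
\]
uniformly in $(t,m)$. Use this at the point $(s,m_s)$ and take expectations. By the Markov property, $f(s):=\E U(s,\cdot,m_s)$ satisfies the assumption of Lemma \ref{iterate} on $[t,T'']$. Since $f(t)=U(t,\cdot,m)$, the first bound in \eqref{second} follows.

\emph{Step 2: Regularity in $y$.} Fix $x$, and put $X=X^{t,x}$ and
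\[
\phi:=\E\big[K(t+h,X_{t+h},m_{t+h},\cdot)\,\big|\,W\big].
\]
If $\sigma_0\equiv0$, then $\phi$ is deterministic and we take $\phi_0=\phi$. Otherwise we take $\phi_0=K(t+h,x,m,\cdot)$. In both cases $\phi_0$ is bounded in $\C^{1+\beta,N}$ and $\|\phi-\phi_0\|_{1+\beta;2}\le C\sqrt h$, by \eqref{lipK}, \eqref{moments} and \eqref{mtime}. Lemma \ref{decouple} gives
\begin{equation}\label{step2a}
S_{t,t+h}\phi-P_h\E\phi\in\OO(h).
\end{equation}
Write $\phi_r:=S_{r,t+h}\phi=P_{t+h-r}\phi_0+S_{r,t+h}(\phi-\phi_0)$. By \eqref{smooth},
\begin{equation}\label{step2b}
\int_t^{t+h}\|\phi_r\|_{1+\beta;2}\,dr\le\int_t^{t+h}\big(C+C(t+h-r)^{-\beta/2}\sqrt h\big)dr\le Ch .
\end{equation}

For $\mu\in\mathcal M_0$, equation \eqref{linv} gives
\[
\la K(t,x,m,\cdot),\mu\ra=\E\la\phi,\rho_{t+h}\ra+\int_t^{t+h}\E\big[(\partial F[\rho_r]+b_r\cdot Dv_r)(X_r)\big]dr .
\]
We insert \eqref{linrho} and use $Dv_r(z)=\la D_xK(r,z,m_r,\cdot),\rho_r\ra$. This yields
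\begin{equation}\label{step2c}
\la K(t,x,m,\cdot)-S_{t,t+h}\phi,\mu\ra=\int_t^{t+h}\E\la\chi_r,\rho_r\ra\,dr,
\end{equation}
where
\begin{align*}
\chi_r(y)={}&\dm F(X_r,m_r,y)+b_r(X_r)\cdot D_xK(r,X_r,m_r,y)+b_r(y)\cdot D\phi_r(y)\\
&-\int_\Omega H_{pp}(z,Du_r(z))D_xK(r,z,m_r,y)\cdot D\phi_r(z)\,dm_r(z).
\end{align*}
The functions $\dm F$ and $D_xK$ are uniformly Lipschitz in $y$, by Hypothesis (v) and \eqref{d1}. The field $b_r$ is bounded in $\C^\beta$, by \eqref{ubound}. Hence \eqref{step2b} implies $\int_t^{t+h}\|\chi_r\|_{\beta;2}dr\le Ch$.

Mollifying $\chi_r$ at scale $\sqrt h$ and using \eqref{tv} and \eqref{rhotime}, we find
\[
\E|\la\chi_r,\rho_r-\mu\ra|\le C\|\chi_r\|_{\beta;2}\big(h^{\beta/2}|\rho_r-\mu|_{0;2}+h^{(\beta-1)/2}|\rho_r-\mu|_{1;2}\big)\le Ch^{\beta/2}\|\chi_r\|_{\beta;2}|\mu|_0 .
\]
Take $\mu=\delta_y-\delta_{y_0}$ in \eqref{step2c}, with $y_0$ fixed. It follows that $K(t,x,m,\cdot)-S_{t,t+h}\phi\in\OO(h)$, with $g=\int_t^{t+h}\E\chi_r\,dr$. Together with \eqref{step2a}, this gives
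\[
K(t,x,m,\cdot)-P_h\,\E K(t+h,X_{t+h},m_{t+h},\cdot)\in\OO(h),
\]
uniformly in $(t,x,m)$. The pair $(X_s,m_s)$ is a Markov process, so Lemma \ref{iterate} applies to $f(s):=\E K(s,X_s,m_s,\cdot)$. This proves the second bound in \eqref{second}. Joint continuity follows by interpolation, as in Corollary \ref{kernels}.
\end{proof}

The last tool is a chain rule. We prove it by the particle approximation used in \cite{CD} for the whole space.

\begin{lem}\label{ito}
Let $V$ have the continuous derivatives listed in Definition \ref{classical} and satisfy the two boundary conditions in \eqref{master}. Let $X=X^{t,x}$ and $m_r=m_r[m,b]$, with $b\in\Z$. If $\sigma_0\equiv0$, assume that $b$ is deterministic and continuous for $r<T$. Then, for $t\le s<T$,
\[
\E V(s,X_s,m_s)-V(t,x,m)=\E\int_t^s\Big[(\partial_tV+\mathcal LV)(r,X_r,m_r)+\la b_r\cdot D_mV(r,X_r,m_r,\cdot),m_r\ra\Big]dr .
\]
\end{lem}
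\begin{proof}
Suppose that $\sigma_0\equiv0$. For $f\in\C^{2,N}$ we have $\frac d{dr}\la f,m_r\ra=\la\tr(AD^2f)+b_r\cdot Df,m_r\ra$. Using this with $f=\dm V$, we see that $(r,x)\mapsto V(r,x,m_r)$ is of class $\C^{1,2}$, with the expected time derivative. The usual It\^o formula gives the claim.

Suppose that $\sigma_0\not\equiv0$. Let $Y^1,\dots,Y^N$ solve \eqref{X} with the same $W$, with independent copies of $B$, and with independent initial positions of law $m$. Change the probability by the product of their Girsanov densities. Then $(B,W)$ is still a Brownian motion and each $Y^i$ has drift $b$. Given $(B,W)$, the variables $Y_r^i$ are independent with law $m_r$.

The function $V^N(r,x,y_1,\dots,y_N):=V(r,x,\frac1N\sum_i\delta_{y_i})$ is of class $\C^{1,2}$. The definition of $\dm V$ gives
\[
D_{y_i}V^N=\frac1ND_mV(y_i),\qquad D^2_{y_iy_j}V^N=\frac{\mathbf 1_{i=j}}ND_yD_mV(y_i)+\frac1{N^2}D^2_{mm}V(y_i,y_j).
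\]
Apply It\^o's formula to $V^N(r,X_r,Y_r^1,\dots,Y_r^N)$. The two boundary conditions cancel all local time terms. The terms with $D^2_{mm}V(Y^i,Y^i)$ contribute $O(1/N)$. The empirical measure converges in probability to $m_r$, and all derivatives of $V$ are uniformly continuous for $r\le s$. We take expectations and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Let $U$ be given by Proposition \ref{exist}. The estimates in the theorem are \eqref{ubound}, \eqref{d1} and Proposition \ref{pure}. By Corollary \ref{kernels} and Proposition \ref{pure}, only the time derivative and the equation itself remain to be checked.

Let $t+h<T$ and $X=X^{t,x}$. By \eqref{hj} and Proposition \ref{exist},
\[
U(t,x,m)=\E U(t+h,X_{t+h},m_{t+h})+\E\int_t^{t+h}\big[F(X_r,m_r)-H(X_r,D_xU(r,X_r,m_r))\big]dr .
\]
Apply Lemma \ref{ito} to the time-independent function $U(t+h,\cdot,\cdot)$, with $b_r=-H_p(\cdot,D_xU(r,\cdot,m_r))$. Divide by $h$ and let $h\downarrow0$. The continuity of the derivatives gives
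\[
\lim_{h\downarrow0}\frac{U(t,x,m)-U(t+h,x,m)}h=\mathcal LU-\int_\Omega D_mU\cdot H_p(y,D_xU(t,y,m))\,dm(y)+F-H(x,D_xU).
\]
The right-hand side is jointly continuous. A continuous function with a continuous right derivative is of class $\C^1$. Hence $\partial_tU$ exists and is continuous, and \eqref{master} holds.

\emph{Uniqueness.} Let $V$ be a classical solution, and fix $(t_0,m_0)$ with $t_0<T$. For each $T'<T$, the derivative $D_x\dm V$ is bounded for $t\le T'$. So $D_xV$ is Lipschitz in $m$ for $|\cdot|_0$ on that interval. The map \eqref{closed}, with $V$ in place of $U$, therefore has a unique fixed point on every interval $[t_0,T']$. These fixed points are consistent and bounded by $\sup|H_p|$. They define a drift $b\in\Z$ on $[t_0,T]$ and a flow $\tilde m=m[m_0,b]$.

Put $\tilde u_s=V(s,\cdot,\tilde m_s)$. Freeze the past at time $s$ and apply Lemma \ref{ito}. Since $V$ solves \eqref{master}, we obtain
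\[
\tilde u_s=S_{s,T'}\tilde u_{T'}+\int_s^{T'}S_{s,r}\big(F(\cdot,\tilde m_r)-H(\cdot,D\tilde u_r)\big)dr .
\]
As $V$ is continuous and $D_xV$ is bounded, we may let $T'\uparrow T$, which gives \eqref{hj}. Thus $(\tilde u,\tilde m)$ solves \eqref{mfg}. By Proposition \ref{mono}, $V(t_0,\cdot,m_0)=\tilde u_{t_0}=U(t_0,\cdot,m_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BQ} E. Bayraktar, J. Qiu, \emph{Controlled reflected SDEs and Neumann problem for backward SPDEs}, Ann. Appl. Probab. 29 (2019); arXiv:1706.06284.

\bibitem{BLL} R. Buckdahn, J. Li, Y. Li, \emph{Stochastic differential games with random coefficients and state constraints: associated stochastic Hamilton--Jacobi--Bellman--Isaacs equations with Neumann boundary conditions}, arXiv:2610.28062.

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Ann. of Math. Stud. 201, Princeton University Press, 2019.

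\bibitem{CD} R. Carmona, F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I--II}, Springer, 2018.

\bibitem{CL} R. Carmona, D. Lacker, \emph{A probabilistic weak formulation of mean field games and applications}, Ann. Appl. Probab. 25 (2015).

\bibitem{CCD} J.-F. Chassagneux, D. Crisan, F. Delarue, \emph{A probabilistic approach to classical solutions of the master equation for large population equilibria}, Mem. Amer. Math. Soc. 280 (2022).

\bibitem{De} F. Delarue, \emph{On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case}, Stochastic Process. Appl. 99 (2002).

\bibitem{DZ} J.-D. Deuschel, L. Zambotti, \emph{Bismut--Elworthy's formula and random walk representation for SDEs with reflection}, Stochastic Process. Appl. 115 (2005), 907--925.

\bibitem{DGR} L. Di Persio, M. Garbelli, M. Ricciardi, \emph{The Master Equation in a bounded domain with absorption}, arXiv:2203.15583.

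\bibitem{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou, J. Zhang, \emph{Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity}, Ann. Probab. 50 (2022).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GS} P. J. Graber, R. Sircar, \emph{Master equation for Cournot mean field games of control with absorption}, J. Differential Equations 343 (2023), 816--909.

\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HMC} M. Huang, R. P. Malham\'e, P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

\bibitem{JM} J. Jackson, A. R. M\'esz\'aros, \emph{Unconditional well-posedness of the master equation for monotone mean field games of controls}, arXiv:2601.22845.

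\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{LTY} Y. Li, S. Tang, Y. Ye, \emph{Uniform spatial Schauder estimates for general backward stochastic partial differential equations with random coefficients}, arXiv:2611.22285.

\bibitem{Lions} P.-L. Lions, \emph{Cours au Coll\`ege de France}, www.college-de-france.fr.

\bibitem{LS} P.-L. Lions, A.-S. Sznitman, \emph{Stochastic differential equations with reflecting boundary conditions}, Comm. Pure Appl. Math. 37 (1984), 511--537.

\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MZZ} C. Mou, J. Zhang, J. Zhou, \emph{Local well-posedness of general mean field game master equations}, arXiv:2606.29132.

\bibitem{R1} M. Ricciardi, \emph{The Master Equation in a bounded domain with Neumann conditions}, Comm. Partial Differential Equations 47 (2022), 912--947; arXiv:2105.08662.

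\bibitem{R2} M. Ricciardi, \emph{The convergence problem in Mean Field Games with Neumann boundary conditions}, SIAM J. Math. Anal. 55 (2023); arXiv:2203.07882.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Diffusion processes with boundary conditions}, Comm. Pure Appl. Math. 24 (1971), 147--225.

\bibitem{Zi} A. Zitridis, \emph{The Master Equation in a bounded domain under invariance conditions for the state space}, arXiv:2211.06514.

\end{thebibliography}

\end{document}
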